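\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\gS}{g^{\mathrm S}}
\newcommand{\gR}{g^{\mathrm R}}

\title{Selfish Scheduling and Routing via Decaying Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kashaev's bounds for congestion games under the sum of weighted completion times objective. The mechanisms Smith's Rule, Proportional Sharing and Rand have coordination ratios at most $4$, $(3+\sqrt5)/2$ and $32/15$. The last bound drops to $2$ for uniform Smith ratios, and also for the price of anarchy of the game. We view all three mechanisms as one linear congestion game in which the weight of a player decays over time: abruptly for the first two, and exponentially for Rand. All five bounds then follow, for coarse-correlated equilibria, from a single use of the inequality $2ab\le a^2/\tau+\tau b^2$. The proof needs neither semidefinite programming nor any theorem about matrices.

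As by-products, we lower the bound for Rand from $32/15\approx2.133$ to $(6+2\sqrt5)/5\approx2.094$, and we show that both bounds of $2$ are tight.
\end{abstract}

\section{Introduction}
The price of anarchy \cite{KP99} compares the worst equilibrium of a game with the social optimum. When players compete for resources, a designer can influence this ratio through a \emph{coordination mechanism} \cite{CKN04}, which is a local rule telling each resource how to serve its users. Two general methods are available for bounding the ratio. A smoothness argument \cite{Rou15} adds up the equilibrium conditions along an optimal solution, and a dual fitting argument \cite{KM15} uses them to certify a lower bound on the optimum.

For the scheduling game $R||\sum w_jC_j$, Cole, Correa, Gkatzelis, Mirrokni and Olver \cite{CCG11} proved bounds of $4$, $(3+\sqrt5)/2$ and $32/15$ for the mechanisms \emph{Smith's Rule}, \emph{Proportional Sharing} and \emph{Rand}. They give three smoothness arguments. The first two take place in a space of step functions. The third needs another inner product space, built from the Hilbert matrix, and a norm distortion inequality to relate it to the optimum.

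Kashaev \cite{Kas25} extended these bounds to congestion games, in which a player selects a set of resources such as a path in a network, and added the two bounds of $2$ for \emph{Rand}. That proof derives the dual of a semidefinite relaxation, embeds both inner product spaces into Euclidean space, and fits a dual solution for each bound. For \emph{Rand}, it rescales the Smith ratios to integers and imports from \cite{CCG11} the positive definiteness of the matrix $(rs/(r+s))_{r,s}$. A further step handles coarse-correlated equilibria. These two proofs are the simplest that we know of.

\subsection*{Our contributions}
We prove the five bounds of \cite[Section 4]{Kas25} with one elementary lemma. The observation behind it is that \emph{Rand} needs no theory of its own: it is analyzed exactly like \emph{Proportional Sharing}, with a step function replaced by an exponential. The three mechanisms then differ only in two numerical parameters, and each bound comes from substituting constants.

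The whole proof consists of Sections \ref{sec:load} and \ref{sec:bounds} and cites no result. It involves no relaxation, duality, Hilbert matrix, rescaling or norm distortion inequality, and it treats coarse-correlated equilibria from the start. The theorems of \cite{Kas25} also assert that certain semidefinite dual solutions exist. We recover this in Section \ref{sec:sdp} with one verification for all five cases.

Several ingredients are not ours. The outline of the argument is that of a smoothness proof for weighted affine congestion games \cite{AAE05,CK05,Rou15}. The step functions come from \cite{CCG11}. For \emph{Smith's Rule} and \emph{Proportional Sharing}, our lemma is a pointwise form of their calculation, carried out for sets of resources. The exponential integral is the classical way to see that Cauchy matrices are positive semidefinite (see \cite{Bha07}), and the comparison of pair costs one pair at a time also appears in \cite{Kas25}. The simplification lies in using the exponentials as the players' weights, which removes the separate treatment of \emph{Rand} and merges all the cases.

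Section \ref{sec:sharp} is not needed for this proof. It shows that the coordination ratio of \emph{Rand} lies between $2$ and $2.095$. The best earlier bounds known to us, even for scheduling, are $5/3$ and $32/15$ \cite{CCG11}.

\subsection*{Further related work}
Smith \cite{Smi56} showed that his rule is optimal on one machine. The bounds for \emph{Smith's Rule} and \emph{Proportional Sharing} are matched by instances from \cite{CQ12} and \cite{CFK06}. A smoothness proof of a bound of $4$ for a related class of congestion games with priority lists is given in \cite{RST19}. The work \cite{CGV17} unifies mechanisms for $R||\sum w_jC_j$ in another sense, by interpreting them as cost-sharing protocols based on the Shapley value.

\section{Preliminaries}

\paragraph{Congestion model.} There are finite sets $N$ of players and $E$ of resources. Player $j$ has a weight $w_j\ge0$ and a strategy set $\mathcal S_j\subseteq2^E$. On each resource $e$ occurring in one of its strategies, it has a finite processing time $p_{ej}\ge0$ and a Smith ratio $\delta_{ej}=p_{ej}/w_j$. Only such pairs $(e,j)$ are considered below. For a profile $s=(s_j)_{j\in N}$, let $N_e(s)=\{j:e\in s_j\}$. The cost $C_j(s)$ is the sum of the expected completion times of $j$ on the resources in $s_j$. The social cost is $C(s)=\sum_jw_jC_j(s)$.

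\paragraph{Coordination mechanisms.} The expected completion time of $j$ on $e$ is $p_{ej}$ plus a delay from each other user $k$ of $e$. As in \cite{Kas25}, the mechanisms are specified by these delays.
\begin{itemize}
\item \emph{Smith's Rule} serves the users by increasing Smith ratio, with a fixed rule for ties. The delay is $p_{ek}$ if $k$ comes before $j$, and $0$ otherwise.
\item \emph{Proportional Sharing} serves all unfinished users at rates proportional to their weights. The delay is $w_k\min\{\delta_{ej},\delta_{ek}\}$.
\item \emph{Rand} uses a random order in which $k$ comes before $j$ with probability $\delta_{ej}/(\delta_{ej}+\delta_{ek})$. The delay is $p_{ek}$ times this probability.
\end{itemize}

\paragraph{Pair costs.} For all $j,k$, including $j=k$, define
\[
\gS_{ejk}=w_jw_k\min\{\delta_{ej},\delta_{ek}\},
\qquad
\gR_{ejk}=w_jw_k\,\frac{\delta_{ej}\delta_{ek}}{\delta_{ej}+\delta_{ek}}.
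\]
Both are taken to be $0$ if $w_jp_{ej}=0$ or $w_kp_{ek}=0$. This agrees with the model, since a player of length zero finishes at once and a player of weight zero is served last. We associate with each mechanism a pair cost $g$ and two numbers $m$ and $d$:
\[
\begin{array}{l|ccc}
 & g & m & d\\ \hline
\text{Smith's Rule} & \gS & 1 & 1\\
\text{Proportional Sharing} & \gS & 2 & 1\\
\text{Rand} & \gR & 2 & 1/2
\end{array}
\]
Multiplying the delays by $w_j$ shows that two users $j\ne k$ of $e$ both pay $g_{ejk}$ when $m=2$, while only the later one pays it when $m=1$. Moreover, $g_{ejj}=d\,w_jp_{ej}$. Number the players arbitrarily. The social cost is then
\begin{equation}\label{eq:cost}
C(s)=P(s)+m\,I_g(s),\quad\text{where}\quad
P(s)=\sum_{e}\sum_{j\in N_e(s)}w_jp_{ej},\quad
I_g(s)=\sum_e\sum_{\substack{j,k\in N_e(s)\\ j<k}}g_{ejk}.
\end{equation}

\paragraph{Equilibria.} By an \emph{equilibrium} we mean a coarse-correlated one, that is, a distribution $\sigma$ on profiles such that
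\begin{equation}\label{eq:cce}
\E_{s\sim\sigma}\,C_j(s)\le\E_{s\sim\sigma}\,C_j(s_{-j},i)\qquad\forall j\in N,\ i\in\mathcal S_j.
\end{equation}
Pure and mixed Nash equilibria are special cases. We write $C(\sigma)=\E_{s\sim\sigma}C(s)$.

\paragraph{Coordination ratio and price of anarchy.} For pair costs $b$, let $\OPT_b=\min_s\,(P(s)+I_b(s))$. The \emph{coordination ratio} is the worst value of $C(\sigma)/\OPT_b$ for $b=\gS$, the optimum under \emph{Smith's Rule}. The \emph{price of anarchy of the game} takes $b=mg$, the optimum under the mechanism itself.

\paragraph{Outline of the paper.} Section \ref{sec:load} proves the main lemma, and Section \ref{sec:bounds} deduces the five bounds. Section \ref{sec:sdp} gives their semidefinite form. Section \ref{sec:sharp} contains the new bounds for \emph{Rand}.

\section{The load inequality}\label{sec:load}

\subsection{High-level view of the approach}
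Imagine that player $j$ carries a clock on resource $e$, and contributes its weight to the load of $e$ until the clock rings. Under the first two mechanisms, the clock rings at time $\delta_{ej}$. Under \emph{Rand}, the clocks are independent and exponential with means $\delta_{ej}$; sorting them gives exactly the required precedence probabilities. The expected contribution of $j$ at time $t\ge0$ is
\[
f_{ej}(t)=
\begin{cases}
w_j\,\mathbf 1_{\{t\le\delta_{ej}\}}&\text{for Smith's Rule and Proportional Sharing},\\
w_j\exp(-t/\delta_{ej})&\text{for Rand}.
\end{cases}
\]
We set $f_{ej}=0$ if $w_jp_{ej}=0$. The clocks are only motivation. All that we use is the identity
\begin{equation}\label{eq:gram}
\int_0^\infty f_{ej}(t)f_{ek}(t)\,dt=g_{ejk}\qquad\forall e,j,k,
\end{equation}
which holds because
\[
\int_0^\infty\mathbf 1_{\{t\le x\}}\mathbf 1_{\{t\le y\}}\,dt=\min\{x,y\}
\qquad\text{and}\qquad
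\int_0^\infty\exp(-t/x-t/y)\,dt=\frac{xy}{x+y}.
\]
Thus each pair $(e,t)$ acts as a resource with linear latency, on which player $j$ has weight $f_{ej}(t)$.

\subsection{The main lemma}
\begin{lemma}\label{lem:main}
Fix one of the three mechanisms and pair costs $b$. Suppose that $\tau>1/m$ and $\lambda$ satisfy
\begin{equation}\label{eq:cond}
1+\frac{d\tau}2\le\lambda\qquad\text{and}\qquad\tau g_{ejk}\le\lambda b_{ejk}\quad\forall e,j,k.
\end{equation}
Then every equilibrium $\sigma$ satisfies $C(\sigma)\le\rho\,\OPT_b$, where $\rho=\lambda\big/\big(1-\frac1{m\tau}\big)$.
\end{lemma}

\begin{proof}
Define the load $\ell_e^s(t)=\sum_{j\in N_e(s)}f_{ej}(t)$. Expanding its square with \eqref{eq:gram}, and then using \eqref{eq:cost} and $d/2\le1/m$, gives
\begin{equation}\label{eq:square}
\frac12\sum_e\int(\ell^s_e)^2=\frac d2P(s)+I_g(s)\le\frac{C(s)}m.
\end{equation}
A player $j$ who switches to strategy $i$ pays at most $g_{ejk}$ for each other user $k$ of each $e\in i$. By \eqref{eq:gram} and $g_{ejj}\ge0$,
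\begin{equation}\label{eq:dev}
w_jC_j(s_{-j},i)\le\sum_{e\in i}\Big(w_jp_{ej}+\int f_{ej}\,\ell^s_e\Big).
\end{equation}
Let $s^*$ attain $\OPT_b$. Sum \eqref{eq:dev} over $j$ with $i=s^*_j$, apply $xy\le\frac{x^2}{2\tau}+\frac{\tau y^2}2$ to the two loads, and use \eqref{eq:square} for $s$ and for $s^*$:
\[
\sum_jw_jC_j(s_{-j},s_j^*)\le P(s^*)+\sum_e\int\ell_e^s\,\ell_e^{s^*}
\le P(s^*)+\frac{C(s)}{m\tau}+\tau\Big(\frac d2P(s^*)+I_g(s^*)\Big).
\]
By \eqref{eq:cce}, the expectation of the left-hand side over $s\sim\sigma$ is at least $C(\sigma)$. Hence
\begin{equation}\label{eq:master}
\Big(1-\frac1{m\tau}\Big)C(\sigma)\le\Big(1+\frac{d\tau}2\Big)P(s^*)+\tau I_g(s^*).
\end{equation}
By \eqref{eq:cond}, the right-hand side is at most $\lambda(P(s^*)+I_b(s^*))=\lambda\,\OPT_b$.
\end{proof}

\section{Congestion games with coordination mechanisms}\label{sec:bounds}
It remains to choose $\tau$ and $\lambda$. We always take $\lambda=1+d\tau/2$, so only the second condition in \eqref{eq:cond} has to be checked.

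\subsection{Smith's Rule}
\begin{theorem}\label{thm:sr}
Under Smith's Rule, the coordination ratio and the price of anarchy are at most $4$.
\end{theorem}
\begin{proof}
Both benchmarks are $b=\gS=g$. Take $\tau=\lambda=2$, so that $\rho=2/(1-\frac12)=4$.
\end{proof}

\subsection{The Proportional Sharing policy}
Let $\varphi=(1+\sqrt5)/2$, so that $\varphi^2=1+\varphi=(3+\sqrt5)/2$.
\begin{theorem}\label{thm:ps}
Under Proportional Sharing, the coordination ratio is at most $(3+\sqrt5)/2$.
\end{theorem}
\begin{proof}
Again $b=g$. Take $\tau=\varphi$ and $\lambda=1+\varphi/2\ge\tau$. Since $\varphi^2(1-\frac1{2\varphi})=1+\varphi/2$, we get $\rho=\varphi^2$.
\end{proof}

\subsection{The Rand policy}
\begin{theorem}\label{thm:rand}
Under Rand, the following hold.
\begin{enumerate}
\item[(a)] The coordination ratio is at most $32/15$.
\item[(b)] The coordination ratio is at most $2$ if the Smith ratios on each resource are uniform, or more generally within a factor $3$ of each other.
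\item[(c)] The price of anarchy of the game is at most $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
For nonzero pair costs we have
\begin{equation}\label{eq:u}
\gR_{ejk}=u\,\gS_{ejk},\qquad\text{where}\quad u=\frac{\max\{\delta_{ej},\delta_{ek}\}}{\delta_{ej}+\delta_{ek}}\le1.
\end{equation}
For (a), take $\tau=\lambda=4/3$, which gives $\rho=\frac43/\frac58=\frac{32}{15}$. For (b) and (c), take $\tau=2$ and $\lambda=3/2$, which gives $\rho=\frac32/\frac34=2$. The condition $2\gR\le\frac32b$ holds in (b) because $u\le3/4$, and in (c) because $b=2\gR$.
\end{proof}

\section{The semidefinite certificates}\label{sec:sdp}
The bounds are now proved. In \cite{Kas25}, each is stated together with the existence of a solution of value at least $C(\sigma)/\rho$ to the following program, in real numbers $y_j$ and Euclidean vectors $v_0,v_{ij}$:
\begin{align*}
\max\ \sum_jy_j&-\tfrac12\|v_0\|^2\\
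y_j&\le\sum_{e\in i}w_jp_{ej}-\tfrac12\|v_{ij}\|^2+\langle v_0,v_{ij}\rangle&&\forall j\in N,\ i\in\mathcal S_j,\\
\langle v_{ij},v_{i'k}\rangle&\le\sum_{e\in i\cap i'}b_{ejk}&&\forall(i,j)\ne(i',k).
\end{align*}
It is called (SDP-SR) for $b=\gS$ and (SDP-RAND) for $b=2\gR$. This statement also follows from \eqref{eq:cond}. The solution below is the fitting of \cite{Kas25}, written in terms of the functions $f_{ej}$.

\begin{theorem}\label{thm:sdp}
Under the hypotheses of Lemma \ref{lem:main}, and hence in each case of Theorems \ref{thm:sr}--\ref{thm:rand}, the program has a feasible solution of value at least $C(\sigma)/\rho$.
\end{theorem}
\begin{proof}
In $L^2(E\times[0,\infty))$, set
\[
v_{ij}(e,t)=\sqrt{\tau/\lambda}\;\mathbf 1_{\{e\in i\}}f_{ej}(t),\qquad
v_0(e,t)=\frac{\E\,\ell_e^s(t)}{\sqrt{\tau\lambda}},\qquad
y_j=\frac{\E\,w_jC_j(s)}\lambda,
\]
with expectations over $s\sim\sigma$. These finitely many vectors span a Euclidean space. By \eqref{eq:gram}, $\langle v_{ij},v_{i'k}\rangle=\frac\tau\lambda\sum_{e\in i\cap i'}g_{ejk}$, so the second constraint follows from \eqref{eq:cond}. The right-hand side of the first constraint equals
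\[
\frac1\lambda\sum_{e\in i}\Big(\big(\lambda-\tfrac{d\tau}2\big)w_jp_{ej}+\E\int f_{ej}\,\ell_e^s\Big),
\]
which is at least $y_j$ by \eqref{eq:cond}, \eqref{eq:dev} and \eqref{eq:cce}. Finally, $(\E\ell_e^s)^2\le\E(\ell_e^s)^2$ and \eqref{eq:square} give $\frac12\|v_0\|^2\le C(\sigma)/(m\tau\lambda)$. Since $\sum_jy_j=C(\sigma)/\lambda$, the value is at least $C(\sigma)/\rho$.
\end{proof}

\section{Sharper bounds for Rand}\label{sec:sharp}

\subsection{An improved upper bound}
The estimate $u\le1$ in \eqref{eq:u} is wasteful for pairs with similar Smith ratios. Adding a second square recovers part of the loss.

\begin{theorem}\label{thm:better}
Under Rand, the coordination ratio is at most $\frac45\varphi^2=(6+2\sqrt5)/5\approx2.094$.
\end{theorem}
\begin{proof}
Let $h_{ej}(t)=(1-2t/\delta_{ej})f_{ej}(t)$, with $h_{ej}=0$ if $f_{ej}=0$. For a pair with nonzero cost, put $c=1/\delta_{ej}+1/\delta_{ek}$ and let $u$ be as in \eqref{eq:u}. The formula $\int_0^\infty t^n\exp(-ct)\,dt=n!/c^{n+1}$ gives
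\[
\int h_{ej}h_{ek}=w_jw_k\Big(\frac1c-\frac2c+\frac8{\delta_{ej}\delta_{ek}c^3}\Big)=\big(8u(1-u)-1\big)\,\gR_{ejk}.
\]
In particular, $\int h_{ej}^2=w_jp_{ej}/2$. Take $\tau=\varphi$, $\varepsilon=(3\varphi-4)/5$ and $\lambda=\frac45(1+\varphi/2)$. Then
\[
\lambda=\tau-\varepsilon=1+\frac{\tau+\varepsilon}4,\qquad 0\le8\varepsilon\le\lambda,
\]
where the inequalities amount to $4/3\le\varphi\le18/11$.

The derivation of \eqref{eq:master} is valid for every profile $s^*$; we take an optimal one under \emph{Smith's Rule}. Add to its right-hand side the nonnegative quantity
\[
\frac\varepsilon2\sum_e\int\Big(\sum_{j\in N_e(s^*)}h_{ej}\Big)^2.
\]
The coefficient of $P(s^*)$ becomes $1+(\tau+\varepsilon)/4=\lambda$. Each pair $j<k$ in $N_e(s^*)$ now contributes
\[
u\big(\lambda+8\varepsilon u(1-u)\big)\,\gS_{ejk}\le\lambda\big(u+(1-u)\big)\,\gS_{ejk}=\lambda\,\gS_{ejk}.
\]
Therefore $(1-\frac1{2\varphi})C(\sigma)\le\frac45(1+\varphi/2)\,\OPT_{\gS}$, and we conclude as in Theorem \ref{thm:ps}.
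\end{proof}

\subsection{A lower bound}
The following instance is a tree construction in the style of \cite{CFK06}.

\begin{theorem}\label{thm:lower}
The bounds in Theorem \ref{thm:rand}(b) and (c) are tight, even for pure Nash equilibria of scheduling games with uniform Smith ratios on each machine.
\end{theorem}
\begin{proof}
Fix integers $n,L\ge1$ and let $q=(2n+1)/4$. Take the complete $2n$-ary tree with levels $0,\dots,L$. Every node is a machine. Its Smith ratio, common to all its jobs, is $q^r$ at level $r<L$ and $2q^L$ at level $L$. Every node at level $r\ge1$ also owns a job of weight $n^{-r}$, which may run at that node or at its parent.

Suppose that every job chooses the parent. A job of level $r$ is then one of $2n$ identical jobs in random order, and has expected completion time $q^{r-1}n^{-r}(2n+1)/2=2q^rn^{-r}$. At its own node it would get
\[
q^r\big(n^{-r}+\tfrac12\cdot2n\cdot n^{-r-1}\big)=2q^rn^{-r}
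\]
if $r<L$, and the same value if $r=L$, where the machine is empty. So this profile is a Nash equilibrium. The $(2n)^r$ jobs of level $r$ contribute $2(1+\frac1{2n})^r$ to its social cost.

If instead every job runs alone at its own node, then under any of the mechanisms the contribution of each level $r<L$ is halved and that of level $L$ is unchanged. The ratio of the two social costs tends to $2L/(L+1)$ as $n\to\infty$. Letting $L\to\infty$ finishes the proof.
\end{proof}

\begin{remark}
Together with \cite{CQ12,CFK06}, this shows that four of the five bounds given by Lemma \ref{lem:main} are exact. The fifth is improved by Theorem \ref{thm:better}.
\end{remark}

\section{Concluding remarks}
The three mechanisms share one analysis because their pair costs are all integrals of products of decaying weights, as in \eqref{eq:gram}. This suggests looking for other clock distributions that can be implemented as scheduling policies. We have not revisited the separate results of \cite{Kas25} on affine congestion games, identical machines, local search and online algorithms. The exact coordination ratio of \emph{Rand} remains open between $2$ and $(6+2\sqrt5)/5$.

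\end{document}
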